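\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\ee}{\mathfrak e}

\begin{document}

\title{An elementary proof of tensor product rigidity for amalgamated free product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

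\begin{abstract}
Chifan, de Santiago and Sucpikarnon proved that, under a primeness assumption on $L(\Sg)$, every tensor decomposition of the II$_1$ factor $L(\G_1\ast_\Sg\G_2)$ comes from a direct product decomposition of the group. We give a short proof of their theorem, which covers its HNN version at the same time. The Ioana--Vaes classification of normalizers is replaced by an $L^2$ estimate for cancellation in the Bass--Serre tree, and the commensurability arguments by a direct construction of the two subgroups. Beyond textbook material, the proof uses only Popa's intertwining criterion.
\end{abstract}

\maketitle

\section{Introduction}

A II$_1$ factor is \emph{prime} when it is not a tensor product of two II$_1$ factors. The first examples were the free group factors, treated by Popa \cite{Po83} for uncountably many generators and by Ge \cite{Ge98} for countably many. Ozawa \cite{Oz03} extended this to all icc hyperbolic groups. For an icc group $\G$ which may itself be a direct product, one asks instead whether the direct factors of $\G$ account for all tensor factors of $L(\G)$. Drimbe, Hoff and Ioana \cite{DHI16} showed that they do when $\G$ is measure equivalent to a product of non-elementary hyperbolic groups. Chifan, de Santiago and Sucpikarnon \cite{CdSS17} showed it for a large class of amalgams. This paper gives an elementary proof of the latter result.

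\subsection{Statements of main results}
We prove the main theorem of \cite{CdSS17} with its original hypotheses and conclusion.

\begin{main}[\cite{CdSS17}]\label{A}
Consider an icc amalgam $\G=\G_1\ast_\Sg\G_2$ with $[\G_1:\Sg]\geq2$ and $[\G_2:\Sg]\geq3$, where $\Sg$ is finite-by-icc and all corners of $L(\Sg)$ are virtually prime. If $L(\G)=M_1\ot M_2$ with $M_1,M_2$ diffuse, then
\[
\Sg=\Om\times\Sg_0,\qquad \G_i=\Om\times\G_i^0\quad(i=1,2),\qquad
\G=\Om\times(\G_1^0\ast_{\Sg_0}\G_2^0)
\]
for some subgroups $\Om$ and $\Sg_0\leqslant\G_1^0,\G_2^0$, with $\Sg_0$ finite. Furthermore,
\[
M_{\sigma(1)}=uL(\Om)^tu^*,\qquad M_{\sigma(2)}=uL(\G_1^0\ast_{\Sg_0}\G_2^0)^{1/t}u^*
\]
for some unitary $u\in L(\G)$, some $t>0$ and some permutation $\sigma$ of $\{1,2\}$.
\end{main}

Since we argue on the Bass--Serre tree, the companion theorem comes with the same proof.

\begin{main}[\cite{CdSS17}]\label{B}
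Consider an icc group $\G={\rm HNN}(\La,\Sg,\theta)$ with $\Sg\neq\La\neq\theta(\Sg)$, where $\Sg$ is as in Theorem \ref{A}. If $L(\G)=M_1\ot M_2$ with $M_1,M_2$ diffuse, then $\Sg=\Om\times\Sg_0$ with $\Sg_0$ finite, $\La=\Om\times\La_0$, and $\theta={\rm ad}(\omega)|_\Om\times\theta|_{\Sg_0}$ for some $\omega\in\Om$. Furthermore, $\G=\Om\times\Delta$ with $\Delta={\rm HNN}(\La_0,\Sg_0,\theta|_{\Sg_0})$, and
\[
M_{\sigma(1)}=uL(\Om)^tu^*,\qquad M_{\sigma(2)}=uL(\Delta)^{1/t}u^*
\]
for some $u,t,\sigma$ as above.
\end{main}

The further results of \cite{CdSS17}, on poly-amalgams and graph products, are not discussed here.

\subsection{Comments on the proof of Theorem \ref{A}}
As in \cite{CdSS17}, there are two steps. One first shows that $M_i\prec L(\Sg)$ for some $i$, and then uses this to split $\G$. We carry out both steps differently.

In \cite{CdSS17} the first step rests on the Ioana--Vaes theorem on normalizers in amalgamated free products \cite{Io12,Va13}, together with results of \cite{IPP05}. Recent work still obtains statements of this kind from that theorem; see \cite[Theorem 3.4]{ACF26}. The primeness theorem of \cite{CH08} and the biexactness results of \cite{TY25} use other methods, but they require an amenable core, whereas Theorem \ref{A} is mainly of interest for non-amenable $\Sg$.

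Our argument runs as follows. Write $M=L(\G)=A\ot B$, and let $P_1$ be the projection of $\ell^2\G$ given by one half of the tree. If neither factor intertwines into $L(\Sg)$, averaging over their unitary groups gives two states $\varphi_A,\varphi_B$ on $\mathbb B(\ell^2\G)$. On the span of $MP_1M$, the first is $B$-central and the second is $A$-central. Now average over the vectors $au_gb$, with $a\in\mathcal U(A)$ and $b\in\mathcal U(B)$. Expanding $u_g$ in $A\ot B$ expresses the result in terms of $\varphi_B$, so it is $A$-central. But for suitable $g$ the words occurring in $au_gb$ begin like those in $a$, so the result is close to $\varphi_A$. Thus $\varphi_A$ is central for both factors, hence for $M$. This is incompatible with the paradoxical behaviour of half-trees.

This double average is, as far as we know, new. Its ingredients have precedents. Averaging boundary operators into $M$ goes back to Ozawa \cite{Oz03,Oz10}, and central states are played against boundary dynamics in \cite{BC15,BIP21,DKEP23}. The cancellation identity is a form of the free Cotlar identity of Mei and Ricard \cite{MR17}, whose proof on trees is due to Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX22}. We need none of the $L^p$ estimates that they derive from it.

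For the second step, \cite{CdSS17} develops a notion of spatial commensurability, invokes \cite[Claims 4.7--4.12]{CdSS15} to obtain commuting subgroups generating a finite index subgroup, and then removes the finite index. We keep the use of virtual centralizers from these papers and \cite[Section 6]{DHI16}, but show directly that the virtual centralizer of $\Sg$ generates a tensor factor of $M$. The decomposition of $\G$ then follows in a few lines.

\subsection{Terminology}
Groups are countable and von Neumann algebras are tracial, except for $\mathbb B(\ell^2\G)$ and the basic construction. We write $\tau$ for the trace, $\mathcal U(M)$ for the unitary group, $\mathcal Z(M)$ for the center, $(M)_1$ for the unit ball and $E_N$ for the trace preserving expectation onto $N$. If $C\subseteq N\subseteq M$ have the same unit, then $E_N$ maps $C'\cap M$ onto $C'\cap N$, and therefore
\begin{equation}\label{square}
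E_N\big(C\vee(C'\cap M)\big)=C\vee(C'\cap N).
\end{equation}

An inclusion $Q\subseteq N$ has \emph{finite index} if there is $\kappa>0$ with $\|E_Q(x)\|_2\geq\kappa\|x\|_2$ for all positive $x\in N$. For II$_1$ factors this is equivalent to finite Jones index \cite[Theorem 2.2]{PP86}. An algebra is \emph{virtually prime} if no two commuting diffuse subfactors generate a subalgebra of finite index. Both conventions are those of \cite{CdSS17}.

Let $M=R\ot S$ with $R,S$ factors of type II$_1$, and let $t>0$. Take projections $\tilde r\in\mathbb M_k(R)$ and $\tilde s\in\mathbb M_l(S)$ of non-normalized traces $t$ and $1/t$, and a row $w\in\mathbb M_{1,kl}(M)$ with $ww^*=1$ and $w^*w=\tilde r\otimes\tilde s$. The decomposition $M=R^t\ot S^{1/t}$ is the image under ${\rm Ad}(w)$ of $\tilde r\mathbb M_k(R)\tilde r\ot\tilde s\mathbb M_l(S)\tilde s$. It is well defined up to unitary conjugacy.

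The canonical unitaries of $M=L(\G)$ are denoted by $u_g$. We view $M$ both inside $\mathbb B(\ell^2\G)$ and inside $L^2(M)=\ell^2\G$. For an operator $X$ and $x\in M$, we write $Xx$ for the product of operators and $X(x)$ for the value of $X$ at the vector $x$.

A group is \emph{finite-by-icc} if its quotient by some finite normal subgroup is icc. The \emph{virtual centralizer} of $H\leqslant\G$ is
\[
vC(H)=\{g\in\G:\{hgh^{-1}:h\in H\}\text{ is finite}\}.
\]
It is a subgroup normalized by $H$, and square summability of Fourier coefficients gives
\begin{equation}\label{vc}
L(H)'\cap L(\G)\subseteq L(vC(H)).
\end{equation}

\section{Intertwining Results for Groups Acting on Trees}

\subsection{Popa's criterion and means}

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{popa}
For von Neumann subalgebras $A,N$ of a separable tracial von Neumann algebra $M$, the following are equivalent.
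\begin{enumerate}
\item There are projections $p\in A$, $q\in N$, a normal unital $*$-homomorphism $\phi:pAp\to qNq$ and a nonzero partial isometry $v\in qMp$ with $\phi(x)v=vx$ for all $x\in pAp$.
\item No sequence $a_n\in\mathcal U(A)$ satisfies $\|E_N(xa_ny)\|_2\to0$ for all $x,y\in M$.
\end{enumerate}
\end{theorem}

One then writes $A\prec N$. We use the negation of this property in an averaged form. A \emph{mean} on $\mathcal U(A)$ is a state on $\ell^\infty(\mathcal U(A))$, which we write as $f\mapsto\int f(a)\,da$.

\begin{lem}\label{mean}
If $A\subseteq M$ is a subfactor and $A\nprec N$, there is a mean on $\mathcal U(A)$, invariant under $a\mapsto a^*$, such that for all $x,y\in M$ and $c\in A$,
\begin{align}
\int\|E_N(xay)\|_2^2\,da&=0,\label{m1}\\
\int\tau(xaca^*)\,da&=\tau(x)\tau(c).\label{m2}
\end{align}
\end{lem}

\begin{proof}
Let $\langle M,e_N\rangle$ be the basic construction, with trace ${\rm Tr}(xe_Ny)=\tau(xy)$. Let $\pi$ be the conjugation representation of $\mathcal U(A)$ on $L^2(A)\oplus L^2(\langle M,e_N\rangle)$, and $\Pi$ the projection onto its invariant vectors. For $x,x',y,y'\in M$ we have
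\begin{equation}\label{coef}
{\rm Tr}\big((x'e_Nx)\,a(ye_Ny')a^*\big)=\tau\big(E_N(xay)E_N(y'a^*x')\big).
\end{equation}
So, for a sequence $(a_n)$ supplied by Theorem \ref{popa}, $\pi(a_n)\to0$ weakly on the second summand. As $A$ is a factor, the range of $\Pi$ is $\C1\oplus0$.

By the mean ergodic theorem, $\Pi$ lies in the strongly closed convex hull of $\pi(\mathcal U(A))$. (Consider the vector of least norm in the closed convex hull of an orbit of $\pi^{\oplus n}$.) A weak$^*$ cluster point of the corresponding finitely supported probability measures is a mean with $\int\langle\pi(a)\xi,\eta\rangle\,da=\langle\Pi\xi,\eta\rangle$ for all $\xi,\eta$. Since $\Pi=\Pi^*$, this remains true after we average the mean with its image under $a\mapsto a^*$. The first summand now gives \eqref{m2}, and \eqref{coef} with $x'=x^*$, $y'=y^*$ gives \eqref{m1}.
\end{proof}

\subsection{Half-trees}

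\begin{notation}\label{tree}
For the rest of this section, $\G$ acts on a tree $T$ without inversions and transitively on edges. We fix an edge $\ee$, with endpoints $o_1,o_2$ and stabilizer $\Sg$, and assume that
\begin{itemize}
\item the stabilizers of $o_1$ and $o_2$ both strictly contain $\Sg$;
\item $o_1$ or $o_2$ has degree at least $3$.
\end{itemize}
Removing $\ee$ leaves two subtrees $T_1\ni o_1$ and $T_2\ni o_2$. Put
\[
W_i=\{g\in\G:go_i\in T_i\}=\{g\in\G:g\ee\text{ has an endpoint in }T_i\}.
\]
Let $\chi_i$ be the indicator function of $W_i$, and $P_i$ the projection of $\ell^2\G$ onto $\ell^2W_i$. Set $M=L(\G)$ and $N=L(\Sg)$.
\end{notation}

The Bass--Serre trees \cite{Se03} of the groups in Theorems \ref{A} and \ref{B} satisfy these assumptions. For an amalgam, $o_i$ has stabilizer $\G_i$ and degree $[\G_i:\Sg]$. For an HNN extension, $\Sg$ has indices $[\La:\Sg]$ and $[\La:\theta(\Sg)]$ in the two stabilizers, and the degree of each vertex is the sum of these indices.

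\begin{lem}\label{halves}
The following hold.
\begin{enumerate}
\item Each $W_i$ has infinitely many pairwise disjoint left translates, and two left translates of $W_1$ cover $\G$.
\item For $h\in\G$, the set $\{g:\chi_i(gh)\neq\chi_i(g)\}$ is of the form $\Sg F$ with $F$ finite.
\item If $\chi_1(gh)\neq\chi_1(g)$, then $\chi_2(g^{-1})+\chi_1(h)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All degrees are at least $2$, so $T$ contains a geodesic ray. Every edge has an endpoint of degree at least $3$, so infinitely many edges branch off this ray. Each of them, together with the edges beyond it, forms a translate of $W_1\ee$ or of $W_2\ee$, and these sets of edges are pairwise disjoint. Thus one of $W_1,W_2$ has infinitely many disjoint translates. If $g\notin\Sg$ fixes $o_1$, then $gW_2\subseteq W_1$; likewise $W_2$ contains a translate of $W_1$. Since $\G=W_1\cup W_2$, both assertions follow.

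(2) We have $\chi_i(gh)\neq\chi_i(g)$ exactly when $\ee$ separates $go_i$ from $gho_i$, that is, when $g^{-1}\ee$ is one of the finitely many edges of the geodesic $[o_i,ho_i]$.

(3) As just seen, $g^{-1}\ee$ lies on $[o_1,ho_1]$. If $h\in W_1$, this geodesic is contained in $T_1$, so $g^{-1}\notin W_2$. Otherwise it begins with $\ee$ and continues in $T_2$, so $g^{-1}\in W_2$.
\end{proof}

Property (3) yields the following estimate, which does not depend on word length.

\begin{lem}\label{cotlar}
For $x,z\in(M)_1$ and $y\in\mathcal U(M)$,
\[
\big|\langle P_1(xy),zy\rangle-\langle P_1(x),z\rangle\big|\leq2\|P_2(x^*)\|_2+2\|P_1(y)\|_2.
\]
\end{lem}

\begin{proof}
Put $\partial(x,y)=P_1(xy)-P_1(x)y$, so that $\partial(u_g,u_h)=(\chi_1(gh)-\chi_1(g))u_{gh}$. First let $x,y$ be contractions in $\C\G$. By Lemma \ref{halves}(3) and bilinearity,
\[
\partial(x,y)=\partial(x',y)+\partial(x,y'),\qquad\text{where }x'=P_2(x^*)^*,\quad y'=P_1(y).
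\]
Clearly $\|\partial(x',y)\|_2\leq2\|x'\|_2$. For $m\in(M)_1$, the Cauchy--Schwarz inequality gives
\[
|\langle\partial(x,y'),m\rangle|\leq\|xy'\|_2+\|m^*P_1(x)\|_2\|y'\|_2\leq2\|y'\|_2.
\]
Hence $|\langle\partial(x,y),m\rangle|\leq2\|P_2(x^*)\|_2+2\|P_1(y)\|_2$. Both sides are $\|\cdot\|_2$-continuous in $(x,y)\in(M)_1\times(M)_1$, so by Kaplansky's theorem the inequality holds for all $x,y\in(M)_1$. Now take $y$ unitary and $m=zy$.
\end{proof}

\subsection{Central states}
Let $A\subseteq M$ be a subfactor with $A\nprec N$, and fix a mean as in Lemma \ref{mean}. For $X\in\mathbb B(\ell^2\G)$ define
\[
\Phi_A(X)=\int a^*Xa\,da,\qquad\varphi_A(X)=\int\langle X(a),a\rangle\,da,
\]
the first integral being taken in the weak sense. The map $\Phi_A$ is positive and bimodular over the commutant of $A$. The functional $\varphi_A$ is a state extending $\tau$, and $\varphi_A(X)=\tau(\Phi_A(X))$ whenever $\Phi_A(X)\in M$.

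\begin{lem}\label{intoM}
We have $\Phi_A(xP_iy)\in M$ for all $x,y\in M$ and $i=1,2$.
\end{lem}

\begin{proof}
Let $\rho_h$ be right multiplication by $u_h$, and put $Y=\rho_h^*P_i\rho_h-P_i$. This is multiplication by the function $g\mapsto\chi_i(gh)-\chi_i(g)$, which is supported on a set $\Sg F$ with $F$ finite. For $m\in M$, \eqref{m1} gives
\[
\int\|Y(yam)\|_2^2\,da\leq\sum_{g\in F}\int\|E_N(yamu_g^*)\|_2^2\,da=0.
\]
Thus $\Phi_A(xYy)=0$. This says that $\Phi_A(xP_iy)$ commutes with $\rho_h$. As $h$ is arbitrary, it belongs to $M$.
\end{proof}

We can now prove the case of \cite[Corollary 3.3]{CdSS17} that is needed.

\begin{theorem}\label{core}
Assume Notation \ref{tree}. If $M=A\ot B$ with $A,B$ factors, then $A\prec N$ or $B\prec N$.
\end{theorem}

\begin{proof}
Suppose neither holds, so that $\Phi_A,\varphi_A,\Phi_B,\varphi_B$ are defined. Let $\mathcal X$ be the linear span of $MP_1M$. For $Q\subseteq M$, call a functional $\psi$ \emph{$Q$-central} if $\psi(xX)=\psi(Xx)$ for all $x\in Q$ and $X\in\mathcal X$. By Lemma \ref{intoM},
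\[
\varphi_A(bX)=\tau(b\Phi_A(X))=\varphi_A(Xb)\qquad(b\in B,\ X\in\mathcal X).
\]
So $\varphi_A$ is $B$-central, and likewise $\varphi_B$ is $A$-central. For $w\in M$ define
\[
\psi_w(X)=\int\varphi_B(w^*a^*Xaw)\,da=\int\!\Big(\int\langle X(awb),awb\rangle\,db\Big)da.
\]

\begin{claim}\label{c1}
Every $\psi_w$ is $A$-central.
\end{claim}

Since $|\psi_w(X)-\psi_{w'}(X)|\leq\|X\|\,\|w-w'\|_2(\|w\|_2+\|w'\|_2)$, we may assume that $w=\sum_ic_id_i$ is a finite sum with $c_i\in A$, $d_i\in B$. For $X\in\mathcal X$ we have $\Phi_B(d_j^*Xd_i)\in M$, and $\Phi_B$ is $A$-bimodular. Hence \eqref{m2} gives
\[
\psi_w(X)=\sum_{i,j}\int\tau\big(\Phi_B(d_j^*Xd_i)\,ac_ic_j^*a^*\big)\,da
=\sum_{i,j}\tau(c_ic_j^*)\,\varphi_B(d_j^*Xd_i).
\]
This is $A$-central, because $\varphi_B$ is and the $d_i$ commute with $A$.\hfill$\blacksquare$

\begin{claim}\label{c2}
For every $\delta>0$ there is $w\in M$ such that $|\psi_w(X)-\varphi_A(X)|\leq4\delta$ for all $X=z^*P_1x$ with $x,z\in(M)_1$.
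\end{claim}

By the disjointness in Lemma \ref{halves}(1), we can choose $g,h\in\G$ with
\[
\varphi_A(u_gP_2u_g^*)\leq\delta^2,\qquad\varphi_B(u_h^*P_1u_h)\leq\delta^2.
\]
Put $w=u_gu_h$. Lemma \ref{cotlar}, applied to the triple $(xau_g,\,u_hb,\,zau_g)$ in place of $(x,y,z)$, gives
\begin{equation}\label{compare}
\big|\langle X(awb),awb\rangle-\langle X(au_g),au_g\rangle\big|
\leq2\|P_2(u_g^*a^*x^*)\|_2+2\|P_1(u_hb)\|_2.
\end{equation}
Using Lemma \ref{intoM}, and in the second line the invariance of the mean under $a\mapsto a^*$, we find
\begin{align*}
\int\langle X(au_g),au_g\rangle\,da&=\tau\big(u_g^*\Phi_A(X)u_g\big)=\varphi_A(X),\\
\int\|P_2(u_g^*a^*x^*)\|_2^2\,da&=\tau\big(x\Phi_A(u_gP_2u_g^*)x^*\big)\leq\varphi_A(u_gP_2u_g^*)\leq\delta^2,\\
\int\|P_1(u_hb)\|_2^2\,db&=\varphi_B(u_h^*P_1u_h)\leq\delta^2.
\end{align*}
The claim follows by integrating \eqref{compare}, first in $b$ and then in $a$, and applying the Cauchy--Schwarz inequality.\hfill$\blacksquare$

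\medskip
By Claims \ref{c1} and \ref{c2}, $\varphi_A$ is a pointwise limit on $\mathcal X$ of $A$-central functionals. So it is both $A$-central and $B$-central, and hence central for the span of $AB$. This span is $\|\cdot\|_2$-dense in $M$. As $\varphi_A$ is a state extending $\tau$, both $|\varphi_A(xX)|$ and $|\varphi_A(Xx)|$ are at most $\|x\|_2\|X\|$ for $x\in M$. Therefore $\varphi_A$ is $M$-central.

In particular $\varphi_A(u_gP_1u_g^*)=\varphi_A(P_1)$ for all $g\in\G$. Since $W_1$ has infinitely many disjoint translates, $\varphi_A(P_1)=0$. Since two of its translates cover $\G$, $\varphi_A(P_1)\geq1/2$. This is a contradiction.
\end{proof}

\section{From Intertwining to Direct Product Decompositions}

No tree is involved in this section. We first record how tensor decompositions of a II$_1$ factor $M$ pass to and from its corners.

\begin{defn}
A \emph{splitting} of a nonzero projection $e\in M$ is a pair $(R,S)$ of commuting II$_1$ subfactors which generate $eMe$. Then $eMe=R\ot S$, and each of $R,S$ is the relative commutant of the other. A \emph{corner} of $(R,S)$ is a splitting of the form $(rRrs,\,rsSs)$, with $r\in R$ and $s\in S$ nonzero projections. We write $(R,S)\sim(R_1,S_1)$ if the two splittings have unitarily conjugate corners.
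\end{defn}

Up to unitary conjugacy, a corner depends only on the traces of $r$ and $s$. So any two corners of one splitting have conjugate corners, and $\sim$ is an equivalence relation. The next lemma is standard; compare \cite[Proposition 12]{OP03}.

\begin{lem}\label{split}
The following hold.
\begin{enumerate}
\item Let $R\subseteq zMz$ be a von Neumann subalgebra with unit $z$, and $e\in R$ a projection with central support $z$. If $(eRe,S_0)$ is a splitting of $e$, then $(R,S)$ is a splitting of $z$, where $S=R'\cap zMz$. Moreover $Se=S_0$, so $(R,S)\sim(eRe,S_0)$.
\item If $(A,B)\sim(R,S)$ are splittings of $1$, then $A=uR^tu^*$ and $B=uS^{1/t}u^*$ for some $u\in\mathcal U(M)$ and $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\mathcal Z(R)\cong\mathcal Z(eRe)$, the algebra $R$ is a II$_1$ factor. Choose partial isometries $v_1=e,v_2,\dots,v_n\in Re$ with $\sum_iv_iv_i^*=z$. The map $S\to S_0$, $y\mapsto ye$, is an isomorphism with inverse $y\mapsto\sum_iv_iyv_i^*$. Thus $R\vee S$ contains $eMe$, and hence $\sum_{i,j}v_iMv_j^*=zMz$.

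(2) After a unitary conjugation the splittings have a common corner, given both by $p\in A$, $q\in B$ and by $r\in R$, $s\in S$. Shrinking it, assume $\tau(p)=1/k$ and $\tau(q)=1/l$ with $k,l$ integers. Choose partial isometries $a_1,\dots,a_k\in A$ and $b_1,\dots,b_l\in B$ with $a_i^*a_i=p$, $b_j^*b_j=q$ and $\sum_ia_ia_i^*=\sum_jb_jb_j^*=1$. Put $\tilde r=1_k\otimes r$ and $\tilde s=1_l\otimes s$. Their traces are $t=k\tau(r)$ and $l\tau(s)=1/t$. The row $w=(a_ib_j)_{i,j}$ satisfies $ww^*=1$ and $w^*w=\tilde r\otimes\tilde s$, and ${\rm Ad}(w)$ carries $\mathbb M_k(rRr)\otimes\tilde s$ onto $A$ and $\tilde r\otimes\mathbb M_l(sSs)$ onto $B$.
\end{proof}

Virtual primeness is used only in the following lemma. The index estimate in its proof is a variant of \cite[Proposition 2.4]{CKP14}, which plays the same role in \cite[Lemma 4.2]{CdSS17}.

\begin{lem}\label{compress}
Let $(A,B)$ be a splitting of $1$ in a separable II$_1$ factor $M$. Let $N\subseteq M$ have finite dimensional center and virtually prime corners, and assume $A\prec N$. Then there are a nonzero projection $e\in M$ and $\kappa>0$ such that
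\begin{enumerate}
\item $e$ has a splitting of the form $(eNe,S_0)$, and $(eNe,S_0)\sim(A,B)$;
\item $eNe\subseteq eN$;
\item $\|E_N(y)\|_2^2=\kappa\|y\|_2^2$ for all $y\in eN$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p,q,\phi,v$ as in Theorem \ref{popa}(1), put
\[
C=\phi(pAp),\qquad D=C'\cap qNq,\qquad Q=C\vee D,\qquad e=vv^*\in C'\cap qMq.
\]
Then $C$ is a II$_1$ factor and $E_N(e)\in D$. Since $v^*v\in(pAp)'\cap pMp=pB$, the pair $(Ce,vBv^*)$ is a splitting of $e$, conjugate to a corner of $(A,B)$. In particular $eMe\subseteq C\vee(C'\cap qMq)$, so $E_N(eMe)\subseteq Q$ by \eqref{square}. For $x\in qNq$, the element $x-E_Q(x)$ is therefore orthogonal to $eMe$. In other words,
\begin{equation}\label{exe}
exe=eE_Q(x)e\qquad(x\in qNq).
\end{equation}

We now improve the choice of $(q,\phi,v)$. If $d\in D$ is a projection with $dv\neq0$, we may \emph{cut by $d$}: replace $q$ by $d$, $\phi$ by $\phi(\cdot)d$, and $v$ by the polar part of $dv$. This replaces $D$ by $dDd$, and $e$ by a projection dominating $ded$. Cut first by a suitable minimal central projection of $qNq$, and then by a spectral projection of $E_N(e)$. We obtain that
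\begin{equation}\label{good}
qNq\text{ is a factor and }E_N(e)\geq\lambda q\text{ for some }\lambda>0.
\end{equation}
From now on we may cut by any nonzero projection of $D$, and \eqref{good} is preserved.

For positive $x\in qNq$, \eqref{exe} and \eqref{good} give
\begin{equation}\label{index}
\|E_Q(x)\|_2\geq\|exe\|_2=\|x^{1/2}ex^{1/2}\|_2\geq\|x^{1/2}E_N(e)x^{1/2}\|_2\geq\lambda\|x\|_2.
\end{equation}
So $Q\subseteq qNq$ has finite index. This forces $\mathcal Z(D)\subseteq\mathcal Z(Q)$ to be finite dimensional. Indeed, given nonzero orthogonal projections $z_1,\dots,z_n\in\mathcal Z(Q)$, choose nonzero matrix units $(f_{ij})$ in the II$_1$ factor $qNq$ with $f_{ii}\leq z_i$. Then $E_Q(f_{ij})=0$ for $i\neq j$, and \eqref{index} applied to $x=\sum_{i,j}f_{ij}$ gives $\sqrt n\geq\lambda n$.

Cutting by a minimal central projection, we may thus assume that $D$ is a factor. By \eqref{index} and virtual primeness of $qNq$, it is not diffuse. Cutting by a minimal projection, we reach $D=\C q$. Now $Q=C$, so \eqref{exe} gives $eNe=Ce=eC$, which proves (1) and (2). Also $E_N(e)=\kappa q$ for some $\kappa>0$. For $x\in N$ we get $\|E_N(ex)\|_2^2=\kappa^2\|qx\|_2^2=\kappa\|ex\|_2^2$, which is (3).
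\end{proof}

\begin{theorem}\label{product}
Let $\G$ be icc, and let $\Sg\leqslant\G$ be a finite-by-icc subgroup such that all corners of $N=L(\Sg)$ are virtually prime. Suppose that $M=L(\G)=A\ot B$ with $A,B$ factors of type II$_1$, and that $A\prec N$. Put $\Delta=vC(\Sg)$ and $\Om=vC(\Delta)$. Then
\[
\G=\Om\times\Delta,\qquad|\Sg\cap\Delta|<\infty,\qquad[\Om:\Om\cap\Sg]<\infty,
\]
and $A=uL(\Om)^tu^*$, $B=uL(\Delta)^{1/t}u^*$ for some $u\in\mathcal U(M)$ and $t>0$.
\end{theorem}

\begin{proof}
The group $\Sg\cap\Delta$ is the union of the finite conjugacy classes of $\Sg$. It has trivial image in every icc quotient of $\Sg$, so it is finite. Hence $\mathcal Z(N)\subseteq L(\Sg\cap\Delta)$ is finite dimensional, and we may take $e,S_0,\kappa$ from Lemma \ref{compress}.

\medskip\noindent\emph{Step 1: a splitting whose second factor lies in $L(\Delta)$.}
Since $eNe\subseteq eN$, the span of $NeN$ is a $*$-algebra. Let $R$ be its weak closure and $z$ the unit of $R$. The unitaries of $N$ normalize $R$, so $z\in N'\cap M$. Also $Nz\subseteq R$, so $e$ generates $R$ as a weakly closed ideal and has central support $z$. Finally $eRe=eNe$. By Lemma \ref{split}(1), with $S=R'\cap zMz$, the pair $(R,S)$ is a splitting of $z$ equivalent to $(A,B)$. As $S$ commutes with $Nz$, \eqref{vc} gives
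\[
z\in S\subseteq N'\cap M\subseteq L(\Delta).
\]
Moreover $eR$ lies in the $\|\cdot\|_2$-closure of $eN$, so
\begin{equation}\label{iso}
\|E_N(y)\|_2^2=\kappa\|y\|_2^2\qquad(y\in eR).
\end{equation}

\medskip\noindent\emph{Step 2: $fL(\Delta)f=Sf$ for some nonzero projection $f\in R\cap L(\Delta)$.}
Put $R_1=R\cap L(\Delta)=S'\cap zL(\Delta)z$. Applying \eqref{square} to $S\subseteq zL(\Delta)z\subseteq zMz$ gives $zL(\Delta)z=R_1\vee S$, an instance of the Ge--Kadison splitting theorem \cite{GK96}. So any minimal projection $f$ of $R_1$ will do.

If there is none, $R_1$ contains a sequence of unitaries $w_n$ tending weakly to $0$. For $g\in\G$, the element $E_N(u_gw_n)$ involves only the Fourier coefficients of $w_n$ on the finite set $g^{-1}\Sg\cap\Delta$. Hence $\|E_N(xw_n)\|_2\to0$ for $x=u_g$, and by density for all $x\in M$. But \eqref{iso} gives $\|E_N(ew_n)\|_2^2=\kappa\tau(e)$, a contradiction.

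\medskip\noindent\emph{Step 3: $L(\Delta)$ is a factor.}
We first show that the subgroup $G=\Sg\Delta$ has finite index in $\G$. Since $N,S\subseteq L(G)$, the space $eMz=e(R\vee S)$ lies in the $\|\cdot\|_2$-closure of $eL(G)$. Write $1=\sum_{i=1}^nv_iev_i^*$ with $v_i\in M$. Then $Mz$ lies in the closure $\mathcal H$ of $\sum_iv_ieL(G)$, a right $L(G)$-module of dimension at most $n$. Thus $\mathcal H$ contains the submodules $u_gz\ell^2G\subseteq\ell^2(gG)$, for $g\in\G$. Each has dimension $\tau(z)$, and distinct cosets give orthogonal submodules. Hence $[\G:G]\leq n/\tau(z)$.

By Step 2, $fL(\Delta)f$ is a factor, so the central support $c$ of $f$ in $L(\Delta)$ is a minimal central projection. As $G$ normalizes $\Delta$, the $G$-conjugates of $c$ are minimal central projections of equal trace, and there are finitely many of them. So $c$ commutes with $L(H)$ for some finite index subgroup $H\leqslant\G$. Since $\G$ is icc, $vC(H)$ is trivial, and \eqref{vc} gives $c=1$.

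\medskip\noindent\emph{Step 4: conclusion.}
The pair $(fRf,fL(\Delta)f)$ is a corner of $(R,S)$. Put $K=L(\Delta)'\cap M$. By Step 3 and Lemma \ref{split}(1), with the two factors interchanged, $(K,L(\Delta))$ is a splitting of $1$, it is equivalent to $(A,B)$, and $Kf=fRf$.

By \eqref{vc}, $K\subseteq L(\Om)$. Since $L(\Delta)$ is a factor, $\Delta$ is icc, so $\Om\cap\Delta$ is trivial. Therefore $E_{L(\Om)}(xy)=\tau(y)x$ for $x\in K$ and $y\in L(\Delta)$. These products span a dense subspace of $M$, so $L(\Om)=K$. Thus $\Om$ commutes with $\Delta$ and $L(\Om\Delta)=M$, which gives $\G=\Om\times\Delta$. Lemma \ref{split}(2) provides $u$ and $t$.

Finally, as $R$ is a factor, there is a nonzero $x\in eRf$. For $g\in\Om$ we have $xu_g\in xKf\subseteq eR$. Letting $g$ run over representatives of $\Om/(\Om\cap\Sg)$, the sets $\Sg g^{-1}$ are disjoint, so \eqref{iso} gives
\[
\|x\|_2^2\geq\sum_g\|E_N(xu_g)\|_2^2=\kappa\,[\Om:\Om\cap\Sg]\,\|x\|_2^2.
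\]
Hence $[\Om:\Om\cap\Sg]\leq1/\kappa$.
\end{proof}

\section{Classification of Tensor Product Decompositions}

\begin{lem}\label{normal}
Assume Notation \ref{tree}. If $\Om\lhd\G$ and $[\Om:\Om\cap\Sg]<\infty$, then $\Om\leqslant\Sg$.
\end{lem}

\begin{proof}
The orbit $\Om\ee$ spans a finite subtree, whose center is fixed by $\Om$. As there are no inversions, $\Om$ fixes a vertex. By normality its fixed subtree $T^\Om$ is $\G$-invariant, so it contains an endpoint of every edge. A vertex outside $T^\Om$ would therefore have all its neighbours in $T^\Om$. It has at least two neighbours, which contradicts the connectedness of $T^\Om$. So $T^\Om=T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Since $L(\G)$ is a II$_1$ factor, so are $M_1$ and $M_2$. Theorem \ref{core}, applied to the Bass--Serre tree, gives a permutation $\sigma$ with $M_{\sigma(1)}\prec L(\Sg)$. By Theorem \ref{product} and Lemma \ref{normal}, we have $\G=\Om\times\Delta$, where $\Om\leqslant\Sg$ and $\Sg_0=\Sg\cap\Delta$ is finite, and
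\[
M_{\sigma(1)}=uL(\Om)^tu^*,\qquad M_{\sigma(2)}=uL(\Delta)^{1/t}u^*.
\]
Every subgroup $H$ containing $\Om$ equals $\Om\times(H\cap\Delta)$. In particular $\Sg=\Om\times\Sg_0$. It remains to identify $\Delta\cong\G/\Om$.

In Theorem \ref{A}, put $\G_i^0=\G_i\cap\Delta$, so that $\G_i=\Om\times\G_i^0$. The presentation of $\G$ gives $\G/\Om=(\G_1/\Om)\ast_{\Sg/\Om}(\G_2/\Om)$, that is, $\Delta=\G_1^0\ast_{\Sg_0}\G_2^0$.

In Theorem \ref{B}, put $\La_0=\La\cap\Delta$, so that $\La=\Om\times\La_0$. Write the stable letter implementing $\theta$ as $\omega\gamma$, with $\omega\in\Om$ and $\gamma\in\Delta$. Then $\theta$ is ${\rm ad}(\omega)$ on $\Om$ and ${\rm ad}(\gamma)$ on $\Sg_0$, so $\theta(\Sg_0)\leqslant\La_0$. Dividing the presentation of $\G$ by $\Om$ gives $\Delta={\rm HNN}(\La_0,\Sg_0,\theta|_{\Sg_0})$, with stable letter $\gamma$.
\end{proof}

\begin{remark}
For $\G=\mathbb Z\ast\mathbb F_{n-1}$ with $n\geq2$, Theorem \ref{core} alone recovers Ge's theorem that $L(\mathbb F_n)$ is prime \cite{Ge98}, since a diffuse algebra does not intertwine into $\C$.
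\end{remark}

\end{document}
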